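# Hydrodynamic Lyapunov Modes Down to Polylogarithmic Wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the slow Lyapunov modes of the translation invariant random matrix model of Eckmann and Gat, a ring of $N$ particles whose couplings are redrawn at every time step. Their arguments indicate that about $\sqrt N$ modes are hydrodynamic. We prove, for disorder of any fixed strength, that at least $N/(\log N)^\kappa$ are. In this range the $k$th pair of Lyapunov vectors differs from a pure wave by at most $(k/N)(\log N)^\kappa$, and the exponents form a staircase with equal steps. A lower bound of order $k/N$ shows that the estimate on the vectors is optimal up to the logarithmic factor. The step height is given by a homogenization problem in space-time.

## 1 Introduction

In an extended chaotic system with a continuous symmetry, the Lyapunov exponents closest to zero can behave very differently from the others. Simulations of hard disks show that they are arranged in steps, and that the associated vectors look like long waves [1,2]. A basic question is how far into the spectrum this order extends.

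Eckmann and Gat [3] examined the phenomenon in a product of independent symplectic matrices. They argued, in part heuristically, that the lowest pair of modes approaches that of the discrete Laplacian as the number $N$ of particles grows. They expected the same for a number of modes proportional to $\sqrt N$. Later theoretical work has used kinetic theory [4,5] and approximate treatments of random matrix dynamics [6,7], and simulations of coupled maps have linked the modes to hyperbolicity [8]. Rigorous estimates on the exponents of wide transfer matrices exist for Anderson models, at weak disorder [9] or with Gaussian blocks [10]. Those models lack the symmetry responsible for the modes.

In this paper we prove that in the model of [3] the hydrodynamic behavior extends far beyond $\sqrt N$ modes. It holds for all wavelengths larger than a power of $\log N$, with no smallness or smoothness assumption on the disorder.

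The reason is that the tangent dynamics is an elliptic equation in two-dimensional space-time. If a pair of Lyapunov vectors is already close to a wave, it can be used as a moving frame, and in this frame an area inequality controls the response to a change of the couplings. The response is so small that the pair concentrates around its average, which is a pure wave by translation invariance. The initial assumption therefore improves itself.

Several ingredients are borrowed. The use of translation invariance to compute averages is from [3]. Expanding a solution in two given ones is the method of generating pairs of Bers [11]. Related discrete constructions appear in squared rectangles [12] and in embeddings of dimer models [13]. Deducing hyperbolicity from a monotone quadratic form is classical [14]. Combining a sensitivity estimate with a concentration inequality, and closing it by Hölder regularity, is a technique of stochastic homogenization [15,16]. The new step is to run this scheme around an exponentially growing wave, whose exponent is separated from its neighbors by only about $1/N$.

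Section 2 defines the model and states the results. Sections 3 and 4 are deterministic. The wave structure is established in sections 5 and 6, and its consequences for the exponents and vectors are derived in sections 7 and 8. The step height is identified in appendix A.

## 2 Hydrodynamic behavior beyond $\sqrt N$ modes

The sites are $x\in\mathbb Z_N$. At time $n$ the interaction matrix is

$$(A_nu)(x)=a_n(x+\tfrac12)\,[u(x)-u(x+1)]+a_n(x-\tfrac12)\,[u(x)-u(x-1)].\tag{1}$$

The couplings $a_n(x+\frac12)$ are independent and identically distributed in $[a_-,a_+]\subset(0,\infty)$, and are not almost surely constant. Expectations are written $\langle\cdot\rangle$. For a fixed $\tau>0$, the tangent vector $(u,p)\in\mathbb R^{2N}$ evolves by the matrices

$$S_n=\begin{pmatrix}1&\tau\\ \tau A_n&1+\tau^2A_n\end{pmatrix}.\tag{2}$$

Let $\lambda_1\ge\dots\ge\lambda_{2N}$ be the Lyapunov exponents. For $1\le k\le N/2-1$, the *$k$th pair* consists of $\lambda_{N-2k}$ and $\lambda_{N-2k+1}$, and $\lambda^{(k)}$ denotes either of them. The result of [3] concerns $k=1$. We will see that every pair is separated from the rest of the spectrum.

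Two planes are attached to the $k$th pair. The *covariant plane* is the sum of its Oseledets spaces. The *Gram–Schmidt plane* $G_k$ is the one studied in [3]. It is spanned by columns $N-2k$ and $N-2k+1$ of the orthogonal matrix in the $QR$ iteration, in the stationary regime reached from almost every initial matrix. Equivalently, it is the orthogonal complement of the fastest $N-2k-1$ Oseledets directions within the fastest $N-2k+1$.

Put $\omega_k=2\pi k/N$, and let $\mathcal P_k$ be the span of $\cos\omega_kx$ and $\sin\omega_kx$. The *residual* $r_k$ is the largest distance from a unit vector of $G_k$ to $\mathcal P_k\times\mathcal P_k$.

**Theorem (hydrodynamic modes down to polylogarithmic wavelengths).** *There are positive constants $\kappa$, $c_*$, $C$, depending only on $\tau$ and the law of $a$, such that the following holds for all large $N$, with $L=(\log N)^\kappa$.*

*(i) For $1\le k\le N/L$,*

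$$|\lambda^{(k)}-c_*\omega_k|\le\frac{Lk^2}{N^2},\qquad \lambda_{N-2k}-\lambda_{N-2k+1}\le\frac{Lk}{N^2},\qquad \Big|\lambda^{(k+1)}-\lambda^{(k)}-\frac{2\pi c_*}{N}\Big|\le\frac{Lk}{N^2}.\tag{3}$$

*(ii) At any given time, with probability at least $1-e^{-\log^2N}$, one has $r_k\le Lk/N$ for all $k\le N/L$. On the same event, each of these covariant planes is spanned by the real and imaginary parts of a vector $(u,p)$ with*

$$\max_x\big(|u(x)-e^{i\omega_kx}|+|p(x)|\big)\le Lk/N .$$

*(iii) For every $k\le N/2-1$, $\ \langle r_k^2\rangle\ge C^{-1}(k/N)^2$.*

*(iv) One has $c_*=\tau\sqrt{\bar a}$, where*

$$\bar a=\inf_\phi\big\langle a\,(1+\partial_x\phi)^2+\tau^{-2}(\partial_t\phi)^2\big\rangle,\qquad \langle a^{-1}\rangle^{-1}<\bar a<\langle a\rangle .\tag{4}$$

*The infimum is over stationary fields $\phi$ on the space-time lattice $\mathbb Z^2$ that are bounded local functions of the couplings, and $\partial_t,\partial_x$ are lattice differences.*

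Thus for all $k\ll N/L$ the modes are asymptotically those obtained by replacing $A_n$ with $-\bar a\,\partial_x^2$. This holds even on the scale $1/N$ of a single step. Since $r_k\le1$, parts (ii) and (iii) determine $\langle r_k^2\rangle^{1/2}$ for every $k$, up to a factor $O(L)$. In particular, the residuals do not tend to zero when $k$ is a fixed fraction of $N$.

The estimate $\sqrt N$ in [3] comes from the eigenvectors of a single matrix $A_n$, and so does the harmonic mean $\langle a^{-1}\rangle^{-1}$ used there as the normalization. The theorem shows that neither carries over to the product. We do not determine the best power of the logarithm, and the proof is specific to one space dimension.

Below, $N$ is always large. The letter $C$ and the symbol $O(\cdot)$ stand for constants independent of $N$ and $k$.

## 3 Invariant planes of an arbitrary product

Put $b(n,x+\frac12)=\tau^2a_n(x+\frac12)$ and $b_\pm=\tau^2a_\pm$. Any array $b$ with values in $[b_-,b_+]$ is called an *environment*. Let $\partial_tf(t,x)=f(t+\frac12,x)-f(t-\frac12,x)$, and similarly for $\partial_x$. We consider functions $u$ on the vertices of the cylinder $\mathbb Z\times\mathbb Z_N$, and $w$ on the centers of its faces, which satisfy

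$$\partial_tu=\partial_xw,\qquad \partial_tw=-b\,\partial_xu .\tag{5}$$

A solution $\mathbf u=(u,w)$ is determined by its *state* $\mathbf u_n=(u(n,\cdot),w(n+\frac12,\cdot))$ at any one time.

With $u_n=u(n,\cdot)$ and $p_n=\tau^{-1}\partial_xw(n+\frac12,\cdot)$, eq. (5) gives $(u_n,p_n)=S_n(u_{n-1},p_{n-1})$. Both evolutions preserve the spatially constant vectors, on which their exponents vanish. They also preserve the vectors of zero mean, on which the correspondence is an isomorphism. Hence they have the same exponents, and we may identify their Oseledets spaces for positive exponents.

The first lemma is an instance of cyclic total positivity (see [17] and its references). We prove it because we need part (c).

**Lemma 1.** *For every environment and $0\le k\le N/2-1$, the space of solutions splits as $F_k\oplus H_k$, with $\dim F_k=N-2k-1$, and:*

*(a) For nonzero $\mathbf f\in F_k$, $\mathbf g\in H_k$ and $j\ge0$,*
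$$|\mathbf g_{n+j}|/|\mathbf g_n|\le C_Ne^{-j/C_N}\,|\mathbf f_{n+j}|/|\mathbf f_n| .$$

*(b) The states of $F_k$ at time $n$ depend only on the couplings up to time $n$. Both subspaces are continuous in $b$.*

*(c) For any two environments $b,b'$, the angle between the states of $F_k(b)$ and $H_k(b')$ at a given time is at least $e^{-CN^3}$.*

*Proof.* Set $y_{2x}=(-1)^xu(x)$ and $y_{2x+1}=(-1)^xw(x+\frac12)$, so that $y_{j+2N}=(-1)^Ny_j$. A time step adds $y_{j-1}+y_{j+1}$ to each $y_j$ with $j$ even, and then $b\,(y_{j-1}+y_{j+1})$ to each $y_j$ with $j$ odd. It is a product of shears between neighboring indices.

Let $m=N-2k-1$. The basis vectors of the $m$th exterior power are configurations of $m$ particles on $2N$ sites. A shear acts there as the identity plus a positive multiple of a hop to an adjacent empty site. This includes the hop that closes the ring, whose sign is $(-1)^N(-1)^{m-1}=1$. Any two configurations are joined by at most $2N^2$ hops. So all entries of the exterior power of $2N^2$ consecutive steps lie in $[e^{-CN^3},e^{CN^3}]$.

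By Birkhoff's theorem [18], such matrices contract the projective metric of the positive cone uniformly. Iteration from the remote past gives an invariant positive ray $\phi_n$. Iteration of the transposes from the remote future gives a dual ray $\psi_n$. The convergence is uniform in $b$, and $\ker\psi_n$ is contracted exponentially relative to $\phi_n$. Both rays are limits of decomposable vectors, so $\phi_n$ represents a subspace $F_k$ and $\psi_n$ the annihilator of a subspace $H_k$. This gives (b).

The coordinates of each ray have ratios at most $e^{CN^3}$. Hence the pairing of the unit vectors $\phi_n(b)$ and $\psi_n(b')$ is at least $e^{-CN^3}$. This pairing is at most the sine of the angle in (c), which proves (c). For (a), complete $\mathbf f$ to a basis $\mathbf f,\mathbf f^2,\dots,\mathbf f^m$ of $F_k$. Compare its exterior product with $\mathbf g\wedge\mathbf f^2\wedge\dots\wedge\mathbf f^m\in\ker\psi$, using (c). ∎

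Splittings with property (a) are unique for a given dimension, and are nested. Hence

$$E_k=F_{k-1}\cap H_k$$

is a plane, and the space of solutions is $F_k\oplus E_k\oplus H_{k-1}$. The construction commutes with translations and with the reflection $(u,w)(t,x)\mapsto(u,-w)(t,-x)$.

In the random model, (a) separates the pairs and identifies $E_k$ with the covariant plane. For a constant environment, $E_k$ is spanned by the real and imaginary parts of

$$(u,w)=(1,-i\sqrt b)\,e^{\gamma t+i\omega_kx},\qquad \sinh(\gamma/2)=\sqrt b\,\sin(\omega_k/2).\tag{6}$$

## 4 Stability of a single wave

We use one fact from elliptic regularity, the discrete De Giorgi–Moser estimate [19]. There is $\alpha\in(0,1]$, depending only on $b_\pm$, with the following property. If $\partial_t^2u+\partial_x(b\,\partial_xu)=0$ in a square of side $2\ell$, then the increments of $u$ on edges within distance 3 of the center are at most $C\ell^{-\alpha}$ times the oscillation of $u$ on the square. By (5), the increments of $w$ obey the same bound.

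Take $\kappa=1+4/\alpha$, fix $k\le2N/L$, and write $\omega=\omega_k$. Set

$$\ell=(\log N)^{2/\alpha},\qquad \delta=\ell\omega,\qquad \varepsilon=\delta\ell^{-\alpha}=\delta/\log^2N .\tag{7}$$

Then $\ell^2\omega\le4\pi/\log N$, so $\delta$ and $\varepsilon$ are small.

Let $\hat u(t,\omega)=N^{-1}\sum_xu(t,x)e^{-i\omega x}$. For $s\in\mathbb Z$, let $\mathbf U^s=(U^s,W^s)$ be the solution in $E_k+iE_k$ normalized by

$$\hat U^s(s,\omega)=1,\qquad \hat U^s(s,-\omega)=0 .$$

Given $c$ in the interval $I=[\frac12\sqrt{b_-},2\sqrt{b_+}]$, put $\gamma=c\omega$ and consider

$$U^s(t,x)e^{-\gamma(t-s)-i\omega x}-1,\qquad iW^s(t,x)e^{-\gamma(t-s)-i\omega x}-c,\qquad |t-s|\le N.\tag{8}$$

The real and imaginary parts of these quantities, taken with both signs, are the *observables*. Let $\Lambda_c$ be their supremum over $s,t,x$. We set $\Lambda_c=\infty$ if the normalization fails to determine some $\mathbf U^s$.

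An environment is *good* if $\Lambda_c\le3\delta$. In the rest of this section the environment is good.

**The moving frame.** A *corner* is a point $z=(t,x)$ with both coordinates in $\frac14+\frac12\mathbb Z$. Let $\mathbf u(z)$ be the column vector formed by $u$ at the nearest vertex and $w$ at the nearest face center. Let $M^s(z)$ be the matrix with columns $\operatorname{Re}\mathbf U^s(z)$ and $-\operatorname{Im}\mathbf U^s(z)$. With $R_\theta$ the rotation by $\theta$,

$$M^s(z)=e^{\gamma(t-s)}\big[\operatorname{diag}(1,c)\,R_{\omega x}+O(\delta)\big],\qquad |t-s|\le N-1 .\tag{9}$$

Any two frames differ by a constant right factor. By (9), this factor is $e^{\gamma(s'-s)}(1+O(\delta))$ when $|s-s'|\le N-1$. Consequently $M=M^0$ has positive determinant and

$$\|e^{-\gamma t}M(z)\|+\|e^{\gamma t}M(z)^{-1}\|\le\Theta(t):=Ce^{C\delta|t|/N}.\tag{10}$$

Also by (9), $M^s$ oscillates by $O(\delta)$ on squares of side $2\ell$ centered near time $s$. The Hölder estimate gives

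$$\|M(z')M(z)^{-1}-1\|\le C\varepsilon\qquad\text{for }|z-z'|\le1 .\tag{11}$$

Now let $\mathbf u$ be a real solution of (5) with a source $h$, which means $\partial_tw=-b\,\partial_xu+h$. Write

$$\varphi(z)=M(z)^{-1}\mathbf u(z).$$

On a row of corners at time $t$, the points $\varphi(t,x)$ form a closed polygon in the plane. Its signed area is

$$\mathcal A_t=\tfrac12\sum_x\det\big(\varphi(t,x),\varphi(t,x+\tfrac12)\big).$$

Each elementary square $P$ of the corner lattice is centered at a vertex, a face center, or the midpoint of an edge. For an edge square, let $z_P$ be its corner with the smallest coordinates, and put

$$e_P=\frac1{\det M(z_P)}\sum_{z\in P}\big|M(z)(\varphi(z)-\varphi(z_P))\big|^2 .$$

For $s\in\frac12\mathbb Z$, let $\mathcal E_s$ be the sum of $e_P$ over the edge squares centered at time $s$. Every bond of the corner lattice is a side of an edge square $P$. By (10) and (11), the increment of $\varphi$ along that bond satisfies

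$$|\Delta\varphi|^2\le C\,\Theta^4e_P .\tag{12}$$

**Lemma 2.** *There is a constant $c_1>0$ such that*

$$\mathcal A_{s+1/4}-\mathcal A_{s-1/4}\ge c_1\mathcal E_s-C\,\Theta(s)^2\sum_x|e^{-\gamma s}h(s,x)|^2,\tag{13}$$

$$|\mathcal A_t|\le CN\,(\mathcal E_{t-1/4}+\mathcal E_{t+1/4}).\tag{14}$$

*Proof.* The left side of (13) is the sum of the signed areas of the images under $\varphi$ of the squares centered at time $s$. On a vertex square, both $u$ and the first row of $M$ are constant. The four image points are therefore collinear, and the area vanishes. The same holds for face squares, with $w$ and the second row.

On an edge square, subtract from $\mathbf u$ the homogeneous solution $M(\cdot)\varphi(z_P)$. The difference takes the values $M(z)(\varphi(z)-\varphi(z_P))$. We list them counterclockwise in the $(t,x)$ plane.

- For an edge in the time direction they are $(0,0),(\xi,0),(\xi,\beta),(0,\beta)$, with $\beta=\xi$. This rectangle has signed area $\xi^2$.
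- For an edge in the space direction they are $(0,0),(0,\beta),(\xi,\beta),(\xi,0)$, with $\beta=-b\xi+h$. This rectangle has signed area $b\xi^2-\xi h$.

By (11), replacing $M(z)$ by $M(z_P)$ changes the area by $O(\varepsilon)(\xi^2+\beta^2)$. In both cases the area of $\varphi(P)$ is thus at least $c_1e_P-Ch^2/\det M(z_P)$. Together with (10), this proves (13).

A change of frame $M\to MG$ divides both sides of (14) by $\det G$. We may therefore use $M^s$ with $|s-t|\le1$, which is bounded and has bounded inverse near time $t$. The area is at most the squared perimeter, and this is at most $2N\sum|\Delta\varphi|^2$. ∎

The next lemma is the central estimate. The response to a source costs only a logarithm, however large $k$ is.

**Lemma 3.** *There is a constant $\eta>0$ with the following property. Let $\mathbf u$ be a real or complex solution with source $h$. Suppose that $\hat u(0,\pm\omega)=0$ and that $|\mathbf u(z)|/(e^{\gamma t}\Theta(t))$ is bounded. Then*

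$$\max_{|t|\le N}\big(|e^{-\gamma t}u|^2+|e^{-\gamma t}w|^2\big)\le C\log N\sum_{t,x}e^{-\eta|t|/N}\,|e^{-\gamma t}h(t,x)|^2 .$$

*Proof.* It suffices to treat real $\mathbf u$. Call the last sum $\mathcal N^2$, and assume it is finite. Multiply (13) by $\rho_s=e^{-2\eta|s|/N}$ and sum by parts over $s$. All sums converge, because $\varphi=O(\Theta^2)$ and $\delta\ll\eta$. Using (14) we get

$$c_1\sum_s\rho_s\mathcal E_s\le C\eta\sum_s\rho_s\mathcal E_s+C\mathcal N^2 .$$

Fix $\eta$ so small that the first term on the right is absorbed. By (12), the sum of $|\Delta\varphi|^2$ over the region $|t|\le N+1$ is then at most $C\mathcal N^2$.

The effective resistance between any two points of this piece of square lattice is $O(\log N)$. Hence $\varphi=\varphi^0+O(\mathcal N\sqrt{\log N})$ there, for a constant vector $\varphi^0$. The normalization of $\mathbf U^0$ gives

$$0=\hat u(0,\omega)=\tfrac12(\varphi^0_1+i\varphi^0_2)+O(\mathcal N\sqrt{\log N}).$$

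So $\varphi^0$ obeys the same bound, and $\mathbf u=M\varphi$ gives the claim. ∎

The same inequalities yield a spectral gap of order $1/N$.

**Lemma 4.** *If $\mathbf u\in F_k$ and $n\le0$, or if $\mathbf u\in H_{k-1}$ and $n\ge0$, then*

$$|\mathbf u_n|\le CN^2e^{\gamma n-|n|/(CN)}\,|\mathbf u_0| .$$

*Proof.* Let $\mathbf u\in F_k$. The solution $M(\cdot)\varphi(z)\in E_k$ agrees with $\mathbf u$ at $z$. By (9), its state at that time has norm at most $C\sqrt N|\mathbf u(z)|$. Lemma 1(a) then shows that $\varphi(z)\to0$ as $t\to-\infty$, so $\mathcal A_t\to0$ as well.

By (13), $\mathcal A_t$ is nonnegative and nondecreasing. By (13) and (14),

$$\mathcal A_{t+1/2}\ge\big(1+1/(CN)\big)\,\mathcal A_{t-1/2}.$$

Since $\mathcal A_{1/4}\le C|\mathbf u_0|^2$, we obtain $\mathcal E_s\le Ce^{-|s|/(CN)}|\mathbf u_0|^2$ for $s\le0$. Now sum the increments (12) from $t=-\infty$ and multiply by $M$. The powers of $\Theta$ are absorbed because $\delta$ is small.

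For $H_{k-1}$ the argument is the same, with $\varphi\to0$ at $+\infty$ and $\mathcal A_t\le0$. ∎

Finally, we check that $c$ stays away from the ends of $I$.

**Lemma 5.** *If a good environment exists for $c\in I$, then $b_--O(\vartheta)\le c^2\le b_++O(\vartheta)$, where $\vartheta=\ell\sqrt\omega=o(1)$.*

*Proof.* Write $(U,W)=\mathbf U^0$, take $n=\lceil\vartheta/\omega\rceil$, and put

$$q_j=N^{-1}\operatorname{Re}\sum_x\overline{U(j,x)}\,\partial_xW(j+\tfrac12,x).$$

Since $\partial_xW=O(\delta)$, replacing $U$ by the plane wave costs $O(\delta^2)$. Hence $q_j=c\omega e^{2\gamma j}+O(\delta^2)$ for $0\le j\le n$. As $\delta^2=\omega\vartheta^2$, it follows that $q_n-q_0=2c^2\omega^2n\,(1+O(\vartheta))$. On the other hand, (5) gives

$$N(q_n-q_0)=\sum_{j=1}^n\sum_x|\partial_xW(j-\tfrac12,x)|^2+X,\qquad X=\sum_{j=1}^n\sum_x\big(b\,|\partial_xU|^2\big)(j,x+\tfrac12).$$

The Fourier coefficient at $\omega$ alone contributes $Nnc^2\omega^2(1+O(\vartheta))$ to the first sum. Therefore $X\le Nnc^2\omega^2(1+O(\vartheta))$. In the same way, $X\ge b_-Nn\omega^2(1-O(\vartheta))$. Using $b|\partial_xU|^2=|\partial_tW|^2/b$ and the Schwarz inequality, we also have

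$$X\ge\frac1{b_+n}\sum_x|W(n+\tfrac12,x)-W(\tfrac12,x)|^2\ge\frac{Nnc^4\omega^2}{b_+}\,(1-O(\vartheta)).$$

Comparing the three bounds on $X$ proves the lemma. ∎

## 5 Products with periodic disorder

An infinite random sequence contains arbitrarily long atypical stretches, so we cannot expect it to be good. We first consider environments with period $T=3N^5$ in time, whose couplings are independent within one period.

**Proposition 6.** *For such environments there is a nonrandom $c\in I$ with $\mathbb P(\Lambda_c>\delta)\le e^{-\log^3N/C}$.*

There are now at most $CN^7$ distinct observables. The function $\Lambda_c(b)$ is jointly continuous in $(b,c)$, with values in $[0,\infty]$. Indeed, $E_k$ is continuous, and the state of $\mathbf U^s$ diverges when the normalization degenerates.

The proof has four steps. The first three apply to any common law of the couplings on $[b_-,b_+]$.

**Sensitivity.** Let $b$ be good. For each edge $e$ in some subset of one period, let $b^e$ be a good environment that differs from $b$ only on the periodic copies of $e$. We claim that every observable $Y$ satisfies

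$$\sum_e|Y(b^e)-Y(b)|^2\le\nu:=C\varepsilon^2\log N=C\delta^2/\log^3N .\tag{15}$$

We may take $s=0$. The difference $\mathbf U^0(b^e)-\mathbf U^0(b)$ solves the system in the environment $b$, with source

$$h_e=(b-b^e)\,\partial_xU^0(b^e).$$

This source is supported on the copies of $e$. By (10) and (11), $|h_e|\le C\varepsilon\,\Theta(t)e^{\gamma t}$.

For real numbers $\sigma_e$, apply Lemma 3 to $\sum_e\sigma_e[\mathbf U^0(b^e)-\mathbf U^0(b)]$. The sources have disjoint supports, and the sum over periodic copies is geometric. We get

$$\Big|\sum_e\sigma_e\,[Y(b^e)-Y(b)]\Big|^2\le C\varepsilon^2\log N\sum_e\sigma_e^2 ,$$

which is (15).

It follows that *if $\Lambda_c(b)\le2\delta$, any change of a single coupling leaves the environment good.* To see this, vary that coupling continuously. At the first point where $\Lambda_c=3\delta$, eq. (15) would give $\delta\le\sqrt\nu$, which is false.

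**Concentration.** We use the following inequality [20, Theorem 6.7]. Let $Z$ be a function of independent variables, and let $Z_e$ be its infimum over the $e$th variable. If $\sum_e(Z-Z_e)^2\le V$ everywhere, then $\mathbb P(Z>\langle Z\rangle+y)\le e^{-y^2/2V}$ for $y>0$.

We apply it to

$$Z_*=\min(2\delta,\Lambda_c),\qquad Z_Y=\min\big(2\delta,\ \max(Y,\,3\Lambda_c-4\delta)\big),$$

where $Y$ is an observable and $Z_Y=2\delta$ if $\Lambda_c=\infty$. These functions are bounded by $2\delta$ in absolute value. They equal $2\delta$ when $\Lambda_c\ge2\delta$, and $Z_Y=Y$ when $\Lambda_c\le\delta$.

Before truncation at $2\delta$, each is a maximum of affine functions of single observables, with slopes at most 3. If a change at $e$ lowers $Z$, then $\Lambda_c(b^e)<2\delta$, so both $b^e$ and $b$ are good. The decrease is at most that of the affine function which is maximal at $b$, and this function does not depend on $e$. By (15) we may take $V=9\nu$.

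Assume now that

$$\langle Z_*\rangle\le\delta/2 .\tag{16}$$

Then the event $\mathcal G=\{\Lambda_c\le\delta\}$ fails with probability at most $e^{-\log^3N/C}$. In particular, $\langle Z_Y\rangle$ and the conditional mean $\langle Y\,|\,\mathcal G\rangle$ differ by $O(\delta e^{-\log^3N/C})$.

Put $\delta'=\delta/\sqrt{\log N}$, and recall that $-Y$ is also an observable. A union bound shows that, outside probability $e^{-\log^2N/C}$, the event $\mathcal G$ holds and

$$|Y-\langle Y\,|\,\mathcal G\rangle|\le2\delta'\qquad\text{for all }Y.\tag{17}$$

**The averages are waves.** The event $\mathcal G$ is invariant under translations. Hence the conditional means of the two quantities (8) have the form $g(t-s)-1$ and $\tilde g(t-s)-c$, independently of $x$. Reflection in $x$, followed by complex conjugation, shows that $g$ and $\tilde g$ are real. Also $g=1+O(\delta)$ and $\tilde g=c+O(\delta)$.

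Take an environment in $\mathcal G$ satisfying (17). Since $E_k$ is a plane,

$$\mathbf U^0=\hat U^0(n,\omega)\,\mathbf U^n+\hat U^0(n,-\omega)\,\overline{\mathbf U^n}.$$

By (17), the two coefficients are $e^{\gamma n}(g(n)+O(\delta'))$ and $e^{\gamma n}O(\delta')$. Whenever all arguments lie in $[-N,N]$, we obtain

$$g(n+n')=g(n)g(n')+O(\delta'),\qquad \tilde g(n+\tfrac12)=g(n)\tilde g(\tfrac12)+O(\delta').$$

The function $d(n)=\log g(n)-(n/N)\log g(N)$ vanishes at $0$ and $N$. Viewed on $\mathbb Z_N$, it satisfies $d(n+n')=d(n)+d(n')+O(\delta')$. Averaging over $n'$ gives $d(n)=O(\delta')$. Negative $n$ are covered by $g(n)g(-n)=1+O(\delta')$.

Thus, with $\gamma'=\gamma+N^{-1}\log g(N)$ and a nonrandom $\tilde c=c+O(\delta)$,

$$U^s=e^{\gamma'(t-s)+i\omega x}(1+O(\delta')),\qquad iW^s=\tilde c\,e^{\gamma'(t-s)+i\omega x}(1+O(\delta'))$$

for all $s$ and $|t-s|\le N$.

The first equation in (5) reads $\hat U(n+1,\omega)-\hat U(n,\omega)=2i\sin(\omega/2)\,\hat W(n+\frac12,\omega)$. Summing it over $0\le n<\lceil1/\omega\rceil$ gives $\tilde c=\gamma'/\omega+O(\delta'+\omega^2)$.

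Put $c'=\gamma'/\omega=c+O(\delta)$. By Lemma 5, $c'\in I$. We have shown that $\Lambda_{c'}\le C\delta'$ whenever $\mathcal G$ and (17) hold. Therefore (16) implies

$$\langle\min(2\delta,\Lambda_{c'})\rangle\le C\delta'+2\delta e^{-\log^2N/C}\le\delta/4 .$$

**Switching on the disorder.** For $0\le\theta\le1$, replace $b$ by $b_-+\theta(b-b_-)$, and let

$$m(\theta)=\min_{c\in I}\,\langle\min(2\delta,\Lambda_c)\rangle_\theta .$$

This function is continuous, and $m(0)=O(\omega^2)\le\delta/4$ by (6). We have just seen that $m(\theta)\le\delta/2$ implies $m(\theta)\le\delta/4$. Hence $m(1)\le\delta/4$. So (16) holds for the true law and some $c\in I$, which proves Proposition 6. ∎

## 6 Products of independent matrices

We now remove the periodicity.

**Proposition 7.** *For $k\le2N/L$ there is a nonrandom $c_k=c_k(N)\in I$ with the following property. For each $s$, outside probability $e^{-\log^3N/C}$,*

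$$U^s=e^{\gamma(t-s)+i\omega x}(1+O(\delta)),\qquad W^s=-ic_k\,e^{\gamma(t-s)+i\omega x}(1+O(\delta))\tag{18}$$

*for $|t-s|\le N$, where $\gamma=c_k\omega$.*

*Proof.* Take $s=0$ and $n_1=N^5$. Let $b'$ be the $T$-periodic environment that agrees with $b$ on a period centered at time 0. Let $c_k$ be given by Proposition 6, and assume $\Lambda_{c_k}(b')\le\delta$.

For $|n|\le n_1$, a solution $\mathbf u\in E_k(b)$ coincides with a solution for $b'$. Decompose the latter as $\mathbf f+\mathbf e+\mathbf g$ along $F_k(b')\oplus E_k(b')\oplus H_{k-1}(b')$. Since $\mathbf u$ belongs to both $F_{k-1}(b)$ and $H_k(b)$, Lemma 1(c) gives

$$|\mathbf g_{-n_1}|\le e^{CN^3}|(\mathbf f+\mathbf e)_{-n_1}|,\qquad |\mathbf f_{n_1}|\le e^{CN^3}|(\mathbf e+\mathbf g)_{n_1}| .$$

Transport these inequalities to time 0, using Lemma 4 and its time translates for $\mathbf f$ and $\mathbf g$, and (10) for $\mathbf e$. The factors $e^{\pm\gamma n_1}$ cancel. What remains is at most $\exp(CN^3+C\delta N^4-N^4/C)\le e^{-N^3}$. Thus

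$$|\mathbf g_0|\le e^{-N^3}(|\mathbf f_0|+|\mathbf e_0|),\qquad |\mathbf f_0|\le e^{-N^3}(|\mathbf e_0|+|\mathbf g_0|).$$

The planes $E_k(b)$ and $E_k(b')$ are therefore within $Ce^{-N^3}$ of each other at time 0. Over the times $|t|\le N$ this error grows by at most $e^{CN}$, so (18) follows from the same estimate for $b'$. ∎

The map $(u,w)(t,x)\mapsto(u,-w)(-t,x)$ turns solutions into solutions for the time-reversed environment, which has the same law. It therefore provides a second plane $E_{-k}$. After complex conjugation, and with the same probability, $E_{-k}+iE_{-k}$ contains a decaying wave

$$\tilde U^s=e^{-\gamma(t-s)-i\omega x}(1+O(\delta)),\qquad \tilde W^s=-ic_k\,e^{-\gamma(t-s)-i\omega x}(1+O(\delta)).\tag{19}$$

## 7 The Lyapunov exponents

On the event (18), the norm of every state in $E_k$ is multiplied in $N-1$ steps by $e^{\gamma(N-1)}(1+O(\delta))$. On its complement the factor lies between $e^{-CN}$ and $e^{CN}$. The ergodic theorem gives, for both members of the pair,

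$$\lambda^{(k)}=c_k\omega_k+O(\delta/N)=c_k\omega_k+O(\ell k/N^2).\tag{20}$$

It remains to compare the numbers $c_k(N)$ with one another.

**Lemma 8.** *One has $|c_{k+1}(N)-c_k(N)|\le C\ell^2/N$ for $k\le N/L$, and $|c_1(N')-c_1(N)|\le C\ell^2/N$ for $N\le N'\le2N$.*

*Proof.* Call the two sets of parameters $(c,\omega,\gamma)$ and $(c',\omega',\gamma')$. In both cases $|\omega-\omega'|\le C/N$. For two different ring sizes, couple the environments so that they agree on the square $|t|,|x|\le N/4$.

With positive probability, this square carries a wave $(u,w)$ of the form (18) with the first parameters, and a wave $(u',w')$ of the form (19) with the second, both with $s=0$. For a test function $\chi$ on the vertices, Green's identity and (5) give

$$\sum\partial_t\chi\,(u\,\partial_xw'-u'\partial_xw)-\sum\partial_x\chi\,(u\,\partial_tw'-u'\partial_tw)=0 .\tag{21}$$

The sums run over the edges in the time and space directions respectively, and $u,u'$ are averaged over the two endpoints of each edge.

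Let $\zeta=(\gamma,i\omega)$ and $\zeta'=(\gamma',i\omega')$. Choose

$$\chi(z)=\chi_0(z/N)\,e^{-(\zeta-\zeta')\cdot z},$$

where $\chi_0\ge0$ is a fixed smooth bump supported in $(-\frac15,\frac15)^2$. Each difference of $\chi$ costs a factor $O(\mu)$, where $\mu=1/N+\omega|c-c'|=O(\omega)$.

In (21), first replace $u$ and $u'$ by the pure exponentials. The increments of $w$ and $w'$ have relative size $O(\delta)$, so the error is $O(N^2\mu\delta^2)$. Next sum by parts and replace $w$ and $w'$ by the pure exponentials, with error $O(N^2\mu\omega\delta)$.

What is left can be computed explicitly. Up to $O(N^2\mu\omega^3)$, it equals $\sum\chi_0(z/N)$ times

$$\gamma^2-\gamma'^2-(\omega-\omega')(c\gamma+c'\gamma')=\omega\omega'(c^2-c'^2).$$

Therefore

$$|c-c'|\le C\mu\,\delta^2/\omega^2=C\ell^2\big(1/N+\omega|c-c'|\big).$$

The last term is absorbed because $\ell^2\omega=o(1)$. ∎

Summing over dyadic sizes shows that $c_1(N)$ has a limit $c_*\in I$, with $|c_1(N)-c_*|\le C\ell^2/N$. Summing over $k$ then gives $|c_k-c_*|\le C\ell^2k/N$. Moreover,

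$$c_{k+1}\omega_{k+1}-c_k\omega_k=\frac{2\pi}Nc_{k+1}+\omega_k(c_{k+1}-c_k)=\frac{2\pi c_*}N+O(\ell^2k/N^2).$$

Since $L=\ell^2\log N$, these estimates and (20) prove part (i). In particular $\lambda_{N-1}>0$, so almost surely all solutions in $F_0$ decay exponentially as $n\to-\infty$.

## 8 The Lyapunov vectors

The statement about covariant planes in (ii) follows from (18), because $p=\tau^{-1}\partial_xW=O(\delta)$. For the Gram–Schmidt planes we must show that orthogonalization against the faster vectors does little damage.

Write $\|\cdot\|$ for the Euclidean norm on $\mathbb R^N$. For $\mathbf u\in F_0$, put $d_n=\|u_{n+1}-u_n\|^2+\|\partial_xu_n\|^2$. Eq. (5) gives

$$\|u_{n+1}\|^2-2\|u_n\|^2+\|u_{n-1}\|^2=\|u_{n+1}-u_n\|^2+\|u_n-u_{n-1}\|^2+2\sum_xb\,(\partial_xu_n)^2 .$$

Since $u_n$ decays exponentially in the past, $\|u_n\|$ is nondecreasing and

$$\sum_{n<0}|n|\,d_n\le C\|u_0\|^2 .\tag{22}$$

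**The upper bound.** Let $k\le N/L$ and $\mathbf u\in F_k$. For any $(\tilde U,\tilde W)\in E_{-k}+iE_{-k}$, the symplectic pairing

$$\sum_x\big[\tilde U(n,x)\,\partial_xw(n+\tfrac12,x)-u(n,x)\,\partial_x\tilde W(n+\tfrac12,x)\big]$$

does not depend on $n$. As $n\to-\infty$, the solution $\mathbf u$ decays at a rate at least $\lambda_{N-2k-1}$. The other solution grows at a rate at most $\lambda_{N-2k}$, which is strictly smaller. So the pairing vanishes almost surely.

Assume that (19) holds for all $-N^2\le s<0$, and use the wave with $s=n$ in the pairing at time $n$. In the first term, substitute $\partial_xw=u_{n+1}-u_n$. In the second, move $\partial_x$ from the error in $\tilde W$ onto $u$. The result is

$$\hat u(n+1,\omega)=\big(1-2c_k\sin\tfrac\omega2\big)\,\hat u(n,\omega)+O\big(\delta\sqrt{d_n/N}\big).$$

The factor in parentheses lies between $0$ and $1-1/(CN)$. Iterate from $n=-N^2$, and apply the Schwarz inequality together with (22). We obtain

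$$\sqrt N\,|\hat u(0,\omega)|\le e^{-N/C}\|u_0\|+C\delta\sum_{n=-N^2}^{-1}\sqrt{d_n}\le C\delta\sqrt{\log N}\,\|u_0\| .\tag{23}$$

Now pass to the variables $(u,p)$ at time 0. By (18), every unit vector $v$ of $E_k$ lies within $C\delta$ of $\mathcal P_k\times\{0\}$. By (23), the orthogonal projection of $v$ on $F_k$ has norm at most $C\delta\sqrt{\log N}$. Subtracting this projection maps $E_k$ onto $G_k$, because $F_{k-1}=F_k\oplus E_k$. Hence

$$r_k\le C\delta\sqrt{\log N}\le Lk/N .$$

We have used at most $CN^3$ of the events (18) and (19), counting all $k$. The total exceptional probability is therefore less than $e^{-\log^2N}$, which proves (ii).

**The lower bound.** Since $\|u_n\|$ is nondecreasing, the map $\mathbf u\mapsto u_0$ is injective on $F_0$. By dimension, it is onto the vectors of zero mean. Write $u_{-1}=Ku_0$. Then $\|K\|\le1$, and $K$ is independent of $A_0$ by Lemma 1(b). Every vector of $G_k\subset F_0$ thus has the form $(u,Vu)$, with

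$$V=\tau^{-1}(1-K)+\tau A_0,\qquad \|V\|\le C .$$

Let $\Pi$ be the orthogonal projection on $\mathcal P_k$, and let $f(x)=\sqrt{2/N}\cos\omega_kx$. If $r_k$ is below a suitable constant, the map $(u,Vu)\mapsto\Pi u$ takes $G_k$ onto $\mathcal P_k$ with bounded inverse. Choosing the vector with $\Pi u=f$ gives

$$\|(1-\Pi)Vf\|\le\|(1-\Pi)Vu\|+\|V\|\,\|u-f\|\le Cr_k .$$

For larger $r_k$ the bound $\|(1-\Pi)Vf\|\le Cr_k$ is trivial.

With $\mathbf 1_x$ the standard basis vectors,

$$A_0f=\sum_xa_0(x+\tfrac12)\,\partial_xf(x+\tfrac12)\,(\mathbf 1_{x+1}-\mathbf 1_x).$$

The terms of this sum are independent. Moreover $\|(1-\Pi)(\mathbf 1_{x+1}-\mathbf 1_x)\|^2\ge2-8/N\ge1$. Taking the variance conditionally on $K$, we find

$$C\langle r_k^2\rangle\ge\tau^2\operatorname{Var}(a)\,\|\partial_xf\|^2=4\tau^2\operatorname{Var}(a)\sin^2(\pi k/N).$$

This proves (iii).

## A The effective coupling

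We use the homogenization theorem for independent, uniformly elliptic conductances on $\mathbb Z^2$ [21,22]. Consider solutions of $\partial_t^2u+\partial_x(b\,\partial_xu)=0$ on squares of side proportional to $N$, with bounded Dirichlet sums. Almost surely, every locally uniform limit of the rescaled functions $u(Nt,Nx)$ solves the constant coefficient equation with quadratic form

$$\inf_\phi\big\langle(\xi_t+\partial_t\phi)^2+b\,(\xi_x+\partial_x\phi)^2\big\rangle=\xi_t^2+\tau^2\bar a\,\xi_x^2 .$$

The equality holds because $\langle\partial_t\phi\rangle=0$.

Realize the environments on the squares $|t|,|x|\le N/4$ as restrictions of one field on $\mathbb Z^2$. By Proposition 7 with $k=1$ and the Borel–Cantelli lemma, almost surely $U^0(Nt,Nx)\to e^{2\pi(c_*t+ix)}$ uniformly. The Caccioppoli inequality bounds the Dirichlet sums on smaller squares. The limit therefore solves $\partial_t^2u+\tau^2\bar a\,\partial_x^2u=0$, and so $c_*^2=\tau^2\bar a$.

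The infimum in (4) is attained by a stationary curl-free field $(f_t,f_x)$ of mean zero, in place of $(\partial_t\phi,\partial_x\phi)$. The choice $f=0$ gives $\langle a\rangle$. It is not a minimizer, since the Euler equation would then read $\partial_xa=0$.

By the Schwarz inequality, $\langle a(1+f_x)^2\rangle\ge\langle a^{-1}\rangle^{-1}$, with equality only if $a(1+f_x)$ is constant. If $\bar a$ were the harmonic mean, we would also have $f_t=0$. Then $f_x$, and hence $a$, would not depend on time, which is false. This proves (iv) and completes the proof of the theorem.
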